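# Johnson Maps and the Abelianization of $IA_n$: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawazumi extended the Johnson homomorphisms to the whole of $\operatorname{Aut}(F_n)$. He related the extensions to the twisted Morita–Mumford classes and used the first one to compute the abelianization of $IA_n$. We give short, self-contained proofs of these theorems in their original generality. The identification with the Morita–Mumford classes comes from covering a surface bundle by two pieces. The abelianization is obtained without assuming Magnus' theorem on generators of $IA_n$, which we derive in two lemmas from Nielsen's generators of $\operatorname{Aut}(F_n)$.

## Introduction

The $m$-th Johnson homomorphism is defined on the $m$-th term of a filtration of $\operatorname{Aut}(F_n)$ due to Andreadakis [An] and, for mapping class groups, to Johnson [J]. Morita [Mo] extended the first one to a crossed homomorphism on the mapping class group, and Kitano [Ki] expressed all of them through the classical Magnus expansion.

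Kawazumi [Ka2] showed that they all extend to maps on $\operatorname{Aut}(F_n)$ satisfying coboundary relations. He then proved that the first map produces certain Gysin images $h_p$, that these restrict to twisted Morita–Mumford classes, that the second map yields the IH relation of [GN] [KM], and that the first map gives the abelianization of $IA_n$. These assertions together form the main result of [Ka2] (Lemma 2.1 and Theorems 3.1, 4.1, 5.1, 5.5 and 6.1 there), and we prove all of them. Most of the difficulty lies in two places, where our arguments differ from the earlier ones.

The first is the abelianization of $IA_n$. It is also due, in various forms, to Andreadakis, Bachmuth, Formanek, Cohen–Pakianathan and Farb; see [Ku], §2.3. The proofs known to us quote Magnus' generators of $IA_n$ [Ma], and that theorem contains the whole difficulty. Magnus deduced it from a presentation of $GL_n(\mathbb Z)$. Bestvina, Bux and Margalit [BBM] use Morse theory on a quotient of Outer space. Day and Putman [DP] use two simplicial complexes, a presentation of $\operatorname{SAut}(F_n)$ and a Birman exact sequence. All three finish by conjugating the generators case by case to check normality. In §4 normality follows from four one-line identities, and generation from the Euclidean algorithm applied to a single homomorphism $F_n\to\mathbb Z$. We use no presentation and no simple connectivity, and rank two needs no separate treatment.

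The second is the identification of $h_p$ with a Morita–Mumford class. The proof in [Ka2] constructs an auxiliary class $\nu$ by transgression, evaluates it on a torus, and proves $\nu k_0=0$ by further spectral sequence arguments. In §3 all this is replaced by one observation: a class that vanishes on the section of a surface bundle annihilates any class that vanishes away from it.

In §1 a change of variables replaces the completed group ring and the induction on $m$ used in [Ka2]. The proofs of Theorems 2.1 and 3.3 were already short, and ours are essentially Kawazumi's.

Several ideas are borrowed. Lemma 3.2 is the Lusternik–Schnirelmann argument. Cohomology relative to the boundary appears in [Ka1], and the vanishing of $k_0$ on the section is part of its characterization in [RW], §2.1. Lowering the peaks of a path with respect to a norm is the classical method for presenting $GL_n(\mathbb Z)$; see Silvester's lemma in [Mi], §10, and the Morse function of [BBM]. The successive differences in Lemma 4.3 are a step of Poincaré's algorithm [P]. The subgroups $P_i$ of §4 occur in Magnus' argument as reproduced in the appendix of [BBM], and induction on the rank through a stabilizer is used in [DP].

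Apart from basic facts on surfaces and group cohomology, the only result we quote is Nielsen's theorem, stated in §4.

**Contents.**

- §1. Johnson Maps.
- §2. Twisted Cohomology Classes.
- §3. Mapping Class Groups.
- §4. The Abelianization of $IA_n$.

## 1. Johnson Maps.

In this section we construct the Johnson maps by regarding a Magnus expansion as a system of coordinates.

Let $F=F_n$ be free on $x_1,\dots,x_n$, $n\ge2$, and let $R$ be a commutative ring with unit. Put $H=F^{\mathrm{abel}}\otimes R$. Write $[\gamma]\in H$ for the class of $\gamma\in F$, and set $X_i=[x_i]$. Let $\{\xi_i\}$ be the dual basis of $H^*$. The algebra $\widehat T=\prod_{m\ge0}H^{\otimes m}$ is filtered by the ideals $\widehat T_p=\prod_{m\ge p}H^{\otimes m}$.

A *Magnus expansion* is a homomorphism $\theta=\sum_m\theta_m:F\to1+\widehat T_1$ with $\theta_1(\gamma)=[\gamma]$. We fix one and put $Y_i=\theta(x_i)-1$. By an endomorphism of $\widehat T$ we mean an $R$-algebra endomorphism mapping each $\widehat T_p$ into itself. Such an endomorphism is given by an arbitrary choice of images in $\widehat T_1$ for the $X_i$.

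**Lemma 1.1.** *For each homomorphism $\rho:F\to1+\widehat T_1$ there is exactly one endomorphism $U$ of $\widehat T$ with $U\circ\theta=\rho$.*

*Proof.* The substitution $X_i\mapsto Y_i$ has the form $1-D$ with $D(\widehat T_p)\subset\widehat T_{p+1}$, so it has the filtered inverse $\sum_jD^j$. Hence an endomorphism is equally well given by an arbitrary choice of images in $\widehat T_1$ for the $Y_i$. The required condition is $U(Y_i)=\rho(x_i)-1$. ∎

For $\varphi\in\operatorname{Aut}(F)$ define $U_\varphi$ by $U_\varphi\circ\theta=\theta\circ\varphi$. Uniqueness gives $U_{\varphi\psi}=U_\varphi U_\psi$. Let $|\varphi|$ denote the action of $\varphi$ on $H$, extended degreewise to $\widehat T$. Then $\tau^\theta(\varphi)=U_\varphi|\varphi|^{-1}$ is the identity on $\widehat T_1/\widehat T_2$. The *Johnson maps* $\tau^\theta_p:\operatorname{Aut}(F)\to\operatorname{Hom}(H,H^{\otimes(p+1)})$ are defined by
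$$\tau^\theta(\varphi)X=X+\sum_{p\ge1}\tau_p^\theta(\varphi)X,\qquad X\in H.$$
More generally, let $\tau_p^{(r)}(\varphi)$ be the component $H^{\otimes r}\to H^{\otimes(r+p)}$ of $\tau^\theta(\varphi)$. It is a sum of tensor products of the maps $1_H$ and $\tau^\theta_j(\varphi)$.

We recall the Johnson homomorphisms. Let $\Gamma_m$ be the lower central series, with $\Gamma_1=F$. For $a\in1+\widehat T_r$ and $b\in1+\widehat T_s$ we have
$$aba^{-1}b^{-1}=1+(ab-ba)a^{-1}b^{-1}\equiv1+a_rb_s-b_sa_r\pmod{\widehat T_{r+s+1}}.\tag{1.1}$$
So $\theta(\Gamma_m)\subset1+\widehat T_m$, and $\theta_m$ induces the usual homomorphism $\Gamma_m/\Gamma_{m+1}\to H^{\otimes m}$. It takes iterated commutators to iterated brackets, and is therefore independent of $\theta$. Let $A(m)$ be the group of automorphisms acting trivially on $F/\Gamma_{m+1}$. The $m$-th Johnson homomorphism is
$$\tau_m(\varphi)[\gamma]=\theta_{m+1}(\gamma^{-1}\varphi(\gamma)),\qquad\varphi\in A(m).$$

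We use normalized cochains. We write $a\otimes b$ for the Alexander–Whitney cup product, and $a\circ b$ for that product followed by composition or evaluation of the coefficients.

**Theorem 1.2.** (1) *For each $p\ge1$ we have $-d\tau_p^\theta=\sum_{q=1}^{p-1}\tau^{(q+1)}_{p-q}\circ\tau^\theta_q$. In particular*
$$d\tau_1^\theta=0,\qquad-d\tau_2^\theta=(\tau_1^\theta\otimes1_H+1_H\otimes\tau_1^\theta)\circ\tau_1^\theta.\tag{1.2}$$
(2) *For each $m\ge1$ we have $\tau^\theta_m|_{A(m)}=\tau_m$.*

*Proof.* (1) The relation $U_{\varphi\psi}=U_\varphi U_\psi$ reads $\tau^\theta(\varphi\psi)=\tau^\theta(\varphi)\,|\varphi|\tau^\theta(\psi)|\varphi|^{-1}$. Take its component $H\to H^{\otimes(p+1)}$.

(2) Let $\varphi\in A(m)$, so that $\tau^\theta(\varphi)=U_\varphi$. Then
$$U_\varphi\theta(\gamma)=\theta(\gamma)\,\theta(\gamma^{-1}\varphi(\gamma))\equiv\theta(\gamma)+\tau_m(\varphi)[\gamma]\pmod{\widehat T_{m+2}}.\tag{1.3}$$
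In particular $U_\varphi Y_i\equiv Y_i\pmod{\widehat T_{m+1}}$. Each element of $\widehat T_2$ is a series of monomials of degree at least two in the $Y_i$, so $U_\varphi$ is the identity on $\widehat T_2/\widehat T_{m+2}$. Since $\theta(\gamma)-1-[\gamma]\in\widehat T_2$, the congruence (1.3) becomes $U_\varphi[\gamma]\equiv[\gamma]+\tau_m(\varphi)[\gamma]$. ∎

## 2. Twisted Cohomology Classes.

Here we express the classes $h_p$ in terms of the first Johnson map.

The group $F\rtimes\operatorname{Aut}(F)$ carries the $H$-valued cocycle $k_0(\gamma\varphi)=[\gamma]$. We suppress pull-backs from the notation. Since $F$ is free, the Hochschild–Serre spectral sequence [HS] gives, for each $R[\operatorname{Aut}(F)]$-module $V$, a Gysin map
$$\pi_\sharp:H^{p+1}(F\rtimes\operatorname{Aut}(F);V)\to H^p(\operatorname{Aut}(F);\operatorname{Hom}(H,V)).$$
The restriction of $k_0$ to $F$ is $1_H$. So the multiplicative structure, with the signs of [HS] and [Ka2], gives
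$$\pi_\sharp(u\circ k_0)=(-1)^pu\qquad\text{for }u\in H^p(\operatorname{Aut}(F);\operatorname{Hom}(H,V)).\tag{2.1}$$
One defines $h_p=\pi_\sharp(k_0^{\otimes(p+1)})$.

**Theorem 2.1.** *Let $\eta=[\tau_1^\theta]$. For each $p\ge1$,*
$$h_p=(\eta\otimes1_H^{\otimes(p-1)})\circ\cdots\circ(\eta\otimes1_H)\circ\eta.$$
*In particular $[\tau^\theta_1]=h_1$ for every $\theta$. Moreover*
$$k_0^{\otimes(p+1)}=(-1)^ph_p\circ k_0\in H^{p+1}(F\rtimes\operatorname{Aut}(F);H^{\otimes(p+1)}).\tag{2.2}$$

*Proof.* The degree two part of $\theta(\gamma\varphi(\delta))=\theta(\gamma)\cdot\tau^\theta(\varphi)|\varphi|\theta(\delta)$ is
$$\theta_2(\gamma\varphi(\delta))-\theta_2(\gamma)-|\varphi|\theta_2(\delta)=[\gamma]\otimes|\varphi|[\delta]+\tau_1^\theta(\varphi)|\varphi|[\delta].$$
This says that $k_0\otimes k_0+\tau_1^\theta\circ k_0$ is the coboundary of $\gamma\varphi\mapsto-\theta_2(\gamma)$. Hence, in cohomology,
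$$k_0^{\otimes(p+1)}=-(\eta\otimes1_H^{\otimes(p-1)})\circ k_0^{\otimes p}.$$
Iterating, we get $k_0^{\otimes(p+1)}=(-1)^pu\circ k_0$, where $u$ is the product in the statement. By (2.1), $h_p=u$. ∎

## 3. Mapping Class Groups.

In this section we restrict to the mapping class group, identify $h_p$ with a twisted Morita–Mumford class, and prove the IH relation.

Let $g\ge1$, and let $\mathcal M=\mathcal M_{g,1}$ be the mapping class group of a surface of genus $g$ with one boundary component. It acts on the fundamental group $F=F_{2g}$ and fixes the boundary word $w_0=\prod_{i=1}^gx_ix_{g+i}x_i^{-1}x_{g+i}^{-1}$. So it acts on $\Pi=F/\langle\!\langle w_0\rangle\!\rangle=\pi_1(\Sigma_g)$, where $\Sigma_g$ is the closed surface, and $k_0$ descends to $\Pi\rtimes\mathcal M$. Put
$$I=\sum_{i=1}^g(X_i\otimes X_{g+i}-X_{g+i}\otimes X_i).$$
As in [Ka2], we orient $\Sigma_g$ so that $\langle\xi_i\cup\xi_{g+i},[\Sigma_g]\rangle=1$. Poincaré duality then identifies $u\in\operatorname{Hom}(H,V)$ with $(1_H\otimes u)(I)\in H\otimes V$.

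The Gysin map $\pi_!:H^{q+2}(\Pi\rtimes\mathcal M;V)\to H^q(\mathcal M;V)$ is linear over the cohomology of $\mathcal M$. For $q=0$ it is evaluation on $[\Sigma_g]$. Since $k_0|_\Pi=\sum_i\xi_i\otimes X_i$, we have
$$\pi_!(k_0\otimes k_0)=I.\tag{3.1}$$
The twisted Morita–Mumford class $m_{0,j}$ is $j!\,\pi_!(k_0^{\otimes j})$.

**Theorem 3.1.** *For each $p\ge1$, under Poincaré duality,*
$$h_p=\pi_!(k_0^{\otimes(p+2)})\in H^p(\mathcal M_{g,1};H^{\otimes(p+2)}).$$
*In particular $(p+2)!\,h_p=m_{0,p+2}$.*

We need one lemma.

**Lemma 3.2.** *Let $a$ and $b$ be cohomology classes of $\Pi\rtimes\mathcal M$ with any coefficients. If $a$ vanishes on $\mathcal M$ and $b$ vanishes on $F\rtimes\mathcal M$, then $a\otimes b=0$.*

*Proof.* Let $\mathrm B$ denote the bar construction, and attach to $\mathrm BF$ the cone $C$ on $\mathrm B\langle w_0\rangle$. The resulting complex is homotopy equivalent to $\Sigma_g$, so it is a $K(\Pi,1)$. The group $\mathcal M$ acts on it and fixes $C$ pointwise. Its Borel construction $E$ is therefore a $K(\Pi\rtimes\mathcal M,1)$, and is the union of the subcomplexes
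$$E'=\mathrm B\mathcal M\times C\simeq\mathrm B\mathcal M,\qquad E''=\mathrm E\mathcal M\times_{\mathcal M}\mathrm BF\simeq\mathrm B(F\rtimes\mathcal M).$$
By hypothesis $a$ lifts to $H^*(E,E')$ and $b$ lifts to $H^*(E,E'')$. Their product lifts to $H^*(E,E'\cup E'')=0$. ∎

*Proof of Theorem 3.1.* The class $a=k_0$ vanishes on $\mathcal M$. By (2.2), the class $b=k_0^{\otimes(p+1)}-(-1)^ph_p\circ k_0$ vanishes on $F\rtimes\mathcal M$. So on $\Pi\rtimes\mathcal M$ the lemma and graded commutativity give
$$k_0^{\otimes(p+2)}=(-1)^pk_0\otimes(h_p\circ k_0)=(1_H\otimes h_p)\circ(k_0\otimes k_0).$$
By (3.1), $\pi_!$ sends the right side to $(1_H\otimes h_p)(I)$. ∎

We turn to the IH relation. The mapping class group of the pointed closed surface is $\mathcal M_{g,*}=\mathcal M/\langle\zeta\rangle$. Here $\zeta$ is the boundary twist, which is central of infinite order and acts by $\gamma\mapsto w_0\gamma w_0^{-1}$. Choose a set-theoretic section $s:\mathcal M_{g,*}\to\mathcal M$ with $s(1)=1$. The Euler class $e$ is represented by the cocycle $c$ defined by $s(\alpha)s(\beta)=\zeta^{c(\alpha,\beta)}s(\alpha\beta)$.

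By Lemma 1.1, $U_\zeta$ is conjugation by $\theta(w_0)$, and $\theta(w_0)\equiv1+I\pmod{\widehat T_3}$ by (1.1). Hence
$$\tau_1^\theta(\zeta)=0,\qquad\tau_2^\theta(\zeta)=I\otimes1_H-1_H\otimes I.$$
By (1.2), $\tau^\theta_1$ descends to a cocycle on $\mathcal M_{g,*}$, whose class we again call $h_1$. Also by (1.2), $\tau_2^\theta(\zeta^j\varphi)=j\tau_2^\theta(\zeta)+\tau_2^\theta(\varphi)$.

**Theorem 3.3.** *In $H^2(\mathcal M_{g,*};H^*\otimes H^{\otimes3})$ we have*
$$(h_1\otimes1_H)\circ h_1+(1_H\otimes h_1)\circ h_1=e\,(I\otimes1_H-1_H\otimes I).$$

*Proof.* By (1.2), the left side is represented by the cocycle
$$(\alpha,\beta)\mapsto-d\tau^\theta_2(s(\alpha),s(\beta))=c(\alpha,\beta)\,\tau_2^\theta(\zeta)-d(\tau_2^\theta s)(\alpha,\beta).\qquad∎$$

## 4. The Abelianization of $IA_n$.

In this section we compute the abelianization of $IA_n=A(1)$, proving Magnus' theorem on the way. We take $R=\mathbb Z$ and regard $\Lambda^2H$ as the span of the brackets $[X_i,X_j]=X_iX_j-X_jX_i$ in $H^{\otimes2}$.

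**Theorem 4.1.** *The first Johnson homomorphism induces a $GL(H)$-equivariant isomorphism*
$$IA_n^{\mathrm{abel}}\cong H^*\otimes\Lambda^2H.$$
*So $IA_n^{\mathrm{abel}}$ is free abelian of rank $n^2(n-1)/2$, and $[IA_n,IA_n]=\operatorname{Ker}\tau_1=A(2)$.*

We use Nielsen's theorem ([MKS], §3.5) in the following form. *Any basis of $F$ can be carried to any other by reorderings, inversions of entries, and moves $(u,v,\dots)\to(uv,v,\dots)$.*

Let $t=y_i$ be an entry of a basis $\mathbf y=(y_1,\dots,y_n)$, and let $B$ be the subgroup generated by the other entries. For $a,b\in B$ let $\mu_{a,b}$ be the automorphism that fixes $B$ pointwise and sends $t$ to $a^{-1}tb$. Then $\mu:B\times B\to\operatorname{Aut}(F)$ is a homomorphism. Put
$$P_i(\mathbf y)=\mu(B\times B)\cap IA_n=\{\mu_{a,b}:[a]=[b]\}.$$
This group depends only on $B$ and the set $Bt^{\pm1}B$. Let $N(\mathbf y)$ be the group generated by $P_1(\mathbf y),\dots,P_n(\mathbf y)$, and put $N=N(x_1,\dots,x_n)$.

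If a subgroup $S\subset B\times B$ contains the diagonal, then it is the relation of congruence modulo the normal subgroup $L=\{b:(1,b)\in S\}$ of $B$. Consequently:

$(\ast)$ *Such an $S$ contains all pairs with $[a]=[b]$ as soon as the elements of a basis of $B$ commute modulo $L$.*

In particular, $N$ is generated by Magnus' automorphisms
$$K_{ij}:x_i\mapsto x_j^{-1}x_ix_j,\qquad K_{ijl}:x_i\mapsto x_i\,x_jx_lx_j^{-1}x_l^{-1},$$
where the indices are distinct, $j<l$, and the other generators are fixed.

**Lemma 4.2.** *We have $N(\mathbf y)=N$ for every basis $\mathbf y$.*

*Proof.* Reorderings and inversions do not change $N(\mathbf y)$. By Nielsen's theorem it is enough to prove $N(\mathbf y')\subset N(\mathbf y)$ for
$$\mathbf y=(u,v,z_3,\dots,z_n),\qquad\mathbf y'=(w,v,z_3,\dots,z_n),\qquad w=uv.$$
Write $P_i=P_i(\mathbf y)$ and $Z=\langle z_3,\dots,z_n\rangle$. We have $P_i(\mathbf y')=P_i$ for $i\ne2$. To treat $P_2(\mathbf y')$, take $t=v$, $B=\langle w,Z\rangle$ and $S=\{(a,b):\mu_{a,b}\in N(\mathbf y)\}$.

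All automorphisms below fix $Z$ pointwise, and conjugating $y$ by $f$ means $y\mapsto f^{-1}yf$. For $f$ in $\langle u,v\rangle$ or in $Z$, let $\kappa_f$ conjugate both $u$ and $v$ by $f$. Then $\kappa_u\in P_2$, $\kappa_v\in P_1$, and $\kappa_z\in P_1P_2$ for $z\in Z$. The following automorphisms lie in $N(\mathbf y)$.

(a) $\mu_{w,w}=\kappa_w=\kappa_v\kappa_u$.

(b) For $z\in Z$, the automorphism $\mu_{z,z}$, which conjugates $v$ by $z$ and fixes $w$. It equals $\kappa_z\beta^{-1}$, where $\beta\in P_1$ conjugates $w$ by $z$ and fixes $v$.

(c) The automorphism that conjugates $u$ by $z$ and fixes $w$. It equals $\kappa_z\beta'^{-1}$, where $\beta'\in P_2$ conjugates $w$ by $z$ and fixes $u$. It sends $v=u^{-1}w$ to $z^{-1}v\,w^{-1}zw$, so it is $\mu_{z,\,w^{-1}zw}$.

(d) For $r\in[Z,Z]$, the automorphism $\mu_{r,1}$. It sends $u\mapsto ur$ and $v\mapsto r^{-1}v$, so it lies in $P_1P_2$.

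By (a) and (b), $S$ contains the diagonal. By (c) and (d), the elements $w,z_3,\dots,z_n$ commute modulo $L$. So $(\ast)$ gives $P_2(\mathbf y')\subset N(\mathbf y)$. ∎

Define $\ell:F\to\mathbb Z$ by $\ell(x_1)=1$ and $\ell(x_i)=0$ for $i>1$. We form a graph as follows.

- The vertices are the bases of $F$, taken up to reordering, inverting entries, and applying elements of $N$.
- Each basis $(p,q,\dots)$ with $\ell(p),\ell(q)\ge0$ is joined by an edge to $(pq,q,\dots)$.

The bases $(pq,q,\dots)$ and $(qp,q,\dots)$ differ by conjugating one entry by another, so by Lemma 4.2 they are the same vertex. Thus along an edge we may multiply on either side. The *height* of a vertex $\mathbf y$ is $\sum_i|\ell(y_i)|\ge1$. It rises by $\ell(q)$ along the edge above, and we call the edge *level* if $\ell(q)=0$.

The graph is connected. Indeed, consider a Nielsen move $(u,v,\dots)\to(uv,v,\dots)$. The elements $u,v,(uv)^{-1}$ have product $1$, and two of their $\ell$-values are both $\ge0$ or both $\le0$. So, up to order and inversion, the three elements are $p,q,pq$ with $\ell(p),\ell(q)\ge0$. Both ends of the move are then among $(p,q,\dots)$ and its neighbours $(pq,q,\dots)$ and $(p,pq,\dots)$.

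**Lemma 4.3.** *Any two vertices of height one are joined by a path through vertices of height one.*

*Proof.* Fix $m\ge2$, and write $\sim$ for being joined by a path through vertices of height less than $m$. Represent a vertex of height $m$ by a basis $\mathbf y$ with $\ell(y_1)\ge\dots\ge\ell(y_n)\ge0$. These integers have greatest common divisor $1$ and sum $m$, so $\ell(y_2)>0$. The lower neighbours of $\mathbf y$ are the bases $\mathbf y^{ij}$ in which $y_i$ is replaced by $y_iy_j^{-1}$, where $i\ne j$ and $\ell(y_i)\ge\ell(y_j)>0$.

*Step 1. All lower neighbours of $\mathbf y$ are $\sim$-equivalent.* Consider the basis $\mathbf d$ with $d_r=y_ry_{r+1}^{-1}$ for $r<n$ and $d_n=y_n$. It has $\ell(d_r)\ge0$ for all $r$.

Suppose $i<j$. The $r$-th entry of $\mathbf y^{ij}$ is $d_rd_{r+1}\cdots d_n$ for $r\ne i$, and is $d_i\cdots d_{j-1}$ for $r=i$. Starting from $\mathbf d$, build up the first entry one factor at a time, then the second entry, and so on. This is a path to $\mathbf y^{ij}$ along which the height never decreases. Hence $\mathbf y^{ij}\sim\mathbf d$.

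Suppose $i>j$. Then $q=y_iy_j^{-1}$ has $\ell(q)=0$. The basis $\mathbf y^{ij}$ contains $y_j$ and $q$, where $\mathbf y^{ji}$ contains $qy_j$ and $q^{-1}$. So a level edge joins them.

*Step 2. The two ends of a level edge of height $m$ have $\sim$-equivalent lower neighbours.* We may take the ends to be $\mathbf y$ and $\mathbf y'$, where $\mathbf y'$ has $y_iy_j$ in place of $y_i$ and $\ell(y_j)=0$. In particular $j\ge3$. In both bases multiply the first entry on the left by the inverse of the second. This gives a lower neighbour of each. If $i\ne2$, the results are joined by a level edge. If $i=2$, they are
$$(y_2^{-1}y_1,\ y_2,\ \dots)\qquad\text{and}\qquad(y_j^{-1}y_2^{-1}y_1,\ y_2y_j,\ \dots),$$
and two level edges join them.

Now take a path between the two given vertices, and suppose its maximal height is $m\ge2$. Each maximal stretch at height $m$ consists of level edges, and is entered and left through lower neighbours. By the two steps these neighbours are $\sim$-equivalent, so the stretch can be bypassed below height $m$. We repeat until the maximal height is one. ∎

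**Theorem 4.4** (Magnus [Ma]). *We have $IA_n=N$.*

*Proof.* We use induction on $n$, starting from $IA_1=1$. A basis of height one has, after inversion, one entry $t$ with $\ell(t)=1$. The other entries lie in $\operatorname{Ker}\ell$ and generate a subgroup $B$. Reorderings, inversions and level edges do not change the pair $(B,BtB)$. By Lemma 4.3, all such pairs lie in one $N$-orbit.

Let $\varphi\in IA_n$, and put $B=\langle x_2,\dots,x_n\rangle$. The bases $(x_i)$ and $(\varphi(x_i))$ both have height one. After multiplying $\varphi$ on the left by an element of $N$, we may therefore assume
$$\varphi(B)=B,\qquad\varphi(x_1)\in Bx_1B.$$
By induction, $\varphi|_B\in IA_{n-1}$ is a word in Magnus' automorphisms of $B$. So it extends to some $\psi\in N$ fixing $x_1$. Then $\psi^{-1}\varphi\in IA_n$ fixes $B$ pointwise and sends $x_1$ into $Bx_1B$. Hence it lies in $P_1(x_1,\dots,x_n)\subset N$. ∎

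*Proof of Theorem 4.1.* By Theorem 1.2, $\tau_1$ is the restriction of a crossed homomorphism on $\operatorname{Aut}(F)$ to a normal subgroup that acts trivially on the coefficients. So it is an equivariant homomorphism. By (1.1),
$$\tau_1(K_{ij})=\xi_i\otimes[X_i,X_j],\qquad\tau_1(K_{ijl})=\xi_i\otimes[X_j,X_l].$$
Thus $\tau_1$ carries the generating set given by Theorem 4.4 bijectively onto a basis of $H^*\otimes\Lambda^2H$. It therefore induces an isomorphism on $IA_n^{\mathrm{abel}}$.

Finally, $\theta_2$ is injective on $\Gamma_2/\Gamma_3$, since it carries the generators $x_jx_lx_j^{-1}x_l^{-1}$, $j<l$, to independent elements. Hence $\operatorname{Ker}\tau_1=A(2)$. ∎

## References

[An] S. Andreadakis, *On the automorphisms of free groups and free nilpotent groups*, Proc. London Math. Soc. (3) **15** (1965), 239–268.

[BBM] M. Bestvina, K.-U. Bux and D. Margalit, *Dimension of the Torelli group for $\operatorname{Out}(F_n)$*, Invent. Math. **170** (2007), 1–32.

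[DP] M. Day and A. Putman, *The complex of partial bases for $F_n$ and finite generation of the Torelli subgroup of $\operatorname{Aut}(F_n)$*, Geom. Dedicata **164** (2013), 139–153.

[GN] S. Garoufalidis and H. Nakamura, *Some IHX-type relations on trivalent graphs and symplectic representation theory*, Math. Res. Lett. **5** (1998), 391–402.

[HS] G. Hochschild and J.-P. Serre, *Cohomology of group extensions*, Trans. Amer. Math. Soc. **74** (1953), 110–134.

[J] D. Johnson, *A survey of the Torelli group*, Contemp. Math. **20** (1983), 165–179.

[Ka1] N. Kawazumi, *A generalization of the Morita–Mumford classes to extended mapping class groups for surfaces*, Invent. Math. **131** (1998), 137–149.

[Ka2] N. Kawazumi, *Cohomological aspects of Magnus expansions*, arXiv:math/0505497.

[KM] N. Kawazumi and S. Morita, *The primary approximation to the cohomology of the moduli space of curves and cocycles for the Mumford–Morita–Miller classes*, preprint, University of Tokyo, 2001.

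[Ki] T. Kitano, *Johnson's homomorphisms of subgroups of the mapping class group, the Magnus expansion and Massey higher products of mapping tori*, Topology Appl. **69** (1996), 165–172.

[Ku] Y. Kuno, *Around the Andreadakis–Johnson filtration*, arXiv:2608.26934.

[Ma] W. Magnus, *Über $n$-dimensionale Gittertransformationen*, Acta Math. **64** (1935), 353–367.

[MKS] W. Magnus, A. Karrass and D. Solitar, *Combinatorial Group Theory*, Interscience, 1966.

[Mi] J. Milnor, *Introduction to Algebraic K-Theory*, Ann. of Math. Studies **72**, Princeton University Press, 1971.

[Mo] S. Morita, *The extension of Johnson's homomorphism from the Torelli group to the mapping class group*, Invent. Math. **111** (1993), 197–224.

[P] H. Poincaré, *Sur une généralisation des fractions continues*, C. R. Acad. Sci. Paris **99** (1884), 1014–1016.

[RW] O. Randal-Williams, *On the cohomology of Torelli groups. II*, arXiv:2301.01062.
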